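\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\bf Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Th}{\mathbf\Theta}
\newcommand{\PP}{\mathcal P}
\newcommand{\Poly}{\mathrm{Poly}_d}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\post}{\operatorname{post}}
\newcommand{\md}{\operatorname{md}}

\title{On the determinant of Thurston's core entropy algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

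\begin{abstract}
Thurston's algorithm attaches a non-negative matrix to a critical portrait, and Gao proved that its leading eigenvalue gives the core entropy of a postcritically finite polynomial. We identify the whole determinant, for every polynomial of degree $d\ge2$: up to finitely many cyclotomic factors, it is the Euler product over the cycles of periodic ray pairs. In the postcritically finite case, the algorithm therefore recovers every eigenvalue of the Hubbard tree other than zero and roots of unity, with its multiplicity. We deduce that all eigenvalues outside the unit circle are continuous in the polynomial and H\"older continuous in the critical portrait.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background of the problem}

The \emph{core entropy} $h(f)$ of a postcritically finite polynomial $f$ is the topological entropy of $f$ on its Hubbard tree $H_f$. It can be read off the incidence matrix $D_f$ of the tree. W. Thurston proposed computing it without the tree, from a matrix $A_\Th$ indexed by the pairs of postcritical angles of a critical portrait $\Th$. His algorithm was justified in degree two by Gao and Tan Lei \cite{T+} and by Jung \cite{Ju}, and in all degrees by Gao.

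\medskip
\noindent{\bf Theorem} (Gao \cite[Theorem 1.2]{G1}). {\it If $\Th$ is a weak critical marking of a postcritically finite polynomial $f$, the logarithm of the leading eigenvalue of $A_\Th$ is $h(f)$.}
\medskip

Much is now known about the leading eigenvalue. Its continuity in the portrait is due to Tiozzo \cite{Ti} and Dudko--Schleicher \cite{DS} in degree two, and to Gao--Tiozzo \cite{GT} in general. Gao \cite{G2} recently related it to the dimension of the biaccessible angles for general laminations, and proved that this dimension is continuous on the space of all polynomials of degree $d$. Kewarth \cite{Ke} showed that the local H\"older exponent of $h$ on the unicritical stratum is $h/\log d$ wherever $h>0$, and that this formula fails at a cubic portrait.

As far as we know, the other eigenvalues have been treated only in degree two. There Lindsey, Tiozzo and Wu \cite{LTW} proved that $A_\Th$ and $D_f$ have the same spectrum off the unit circle, up to zero eigenvalues, and that the part outside the circle is continuous in the external angle.

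\subsection{An introduction to the results}

Fix $d\ge2$. Let $\Poly$ be the space of monic centered polynomials of degree $d$, and let $\tau(\theta)=d\theta$ on $\T=\mathbb R/\Z$. In this paper a \emph{pair} is unordered and has two distinct elements.

\begin{definition}[periodic ray pairs]
For $f\in\Poly$, let $\PP(f)$ be the set of pairs of periodic angles whose external rays are smooth and land at the same point. The map $\tau$ permutes $\PP(f)$. Let $M_n(f)$ be the number of these pairs that $\tau^n$ maps to themselves, and put
\[
Z_f(t)=\prod_{O}\bigl(1-t^{\#O}\bigr)=\exp\Bigl(-\sum_{n\ge1}M_n(f)\frac{t^n}{n}\Bigr),
\]
where $O$ runs over the cycles of $\tau$ in $\PP(f)$.
\end{definition}

A critical portrait $\Th$ divides $\T$ into $d$ sectors. Let $\PP(\Th)$ be the set of pairs of periodic angles with the same itinerary in these sectors. We say that $\Th$ \emph{codes} $f$ if $\PP(\Th)$ and $\PP(f)$ differ by finitely many pairs.

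Thurston's rule defines an operator $A_\Th$ on an $\ell^1$ space for every portrait, rational or not. It has a determinant $Z_\Th(t)$, equal to $\det(I-tA_\Th)$ when the portrait is rational (Section \ref{s:algorithm}). The \emph{outer spectrum} $\Sp(\Th)$ is the set of eigenvalues of modulus $>1$, counted with algebraic multiplicity. Let $\rho(\Th)$ be their largest modulus, or $1$ if there are none. Call a function \emph{elementary} if it is a finite product of factors $(1-t^k)^{\pm1}$.

Our main theorem assumes nothing about the critical orbits or the Julia set.

\begin{theorem}\label{main}
Every $f\in\Poly$ is coded by a critical portrait. If $f$ is postcritically finite, each of its weak critical markings codes $f$. For every portrait $\Th$ that codes $f$,
\[
Z_\Th(t)=R(t)\prod_{O}\bigl(1-t^{\#O}\bigr)\qquad\text{with $R$ elementary.}
\]
Moreover, $Z_f$ extends holomorphically to the unit disk, and its zeros there are the reciprocals of the points of $\Sp(\Th)$, with the same multiplicities. For every $r>1$,
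\[
M_n(f)=\sum_{\lambda\in\Sp(\Th),\ |\lambda|>r}\lambda^n+O(r^n).
\]
\end{theorem}

In particular $\Sp(\Th)$ depends only on $f$, and we denote it by $\Sp(f)$. The next statement contains Gao's theorem and extends \cite[Theorem 1.2]{LTW}, on Thurston's and the Markov polynomial, to all degrees.

\begin{theorem}\label{pcf}
If $\Th$ is a weak critical marking of a postcritically finite polynomial $f$, then $\det(I-tA_\Th)/\det(I-tD_f)$ is elementary. Thus every complex number other than $0$ and the roots of unity has the same algebraic multiplicity as an eigenvalue of $A_\Th$ and of $D_f$.
\end{theorem}

We say that outer spectra \emph{converge} if their parts in $\{|\lambda|>r\}$ converge as finite sets with multiplicities, for every $r>1$ that is not the modulus of a point of the limit.

\begin{theorem}\label{cont}
The map $f\mapsto\Sp(f)$ is continuous on $\Poly$.
\end{theorem}

Below, $\md$ is Thurston's distance between portraits, recalled in Section \ref{s:holder}.

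\begin{theorem}\label{holder}
The map $\Th\mapsto\Sp(\Th)$ is continuous. Let $\lambda\in\Sp(\Th)$ have multiplicity $k$, and let $0<\alpha<\log|\lambda|/(k\log d)$. If $\varepsilon=\md(\Th,\Th')$ is small enough, then exactly $k$ points of $\Sp(\Th')$ lie within $\varepsilon^\alpha$ of $\lambda$.

In particular, suppose that $h(\Th):=\log\rho(\Th)>0$, and let $k$ be the multiplicity of the eigenvalue $\rho(\Th)$. Then $|h(\Th')-h(\Th)|\le\varepsilon^\alpha$ for $\alpha<h(\Th)/(k\log d)$ and $\varepsilon$ small.
\end{theorem}

On primitive majors, $h(\Th)$ is the core entropy of \cite{GT}, since both functions are continuous and agree on rational majors. So in every degree core entropy is H\"older wherever it is positive, with exponent at least $h/\log d$ wherever the leading eigenvalue is simple. Kewarth's example shows that $k$ cannot be dropped. We do not claim that the exponent is always sharp. Nor do we compare $\Sp(f)$ with the biaccessibility dimension of \cite{G2} for general $f$.

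The starting point is that Thurston's rule can be written as
\[
A_\Th\{x,y\}=\sum_{i=1}^d\{g_i(x),g_i(y)\},
\]
where $g_1,\dots,g_d$ are monotone circle maps with flat spots. The attracting and repelling periodic points of a composition of the $g_i$ alternate around the circle. The attracting ones produce the trace of $A_\Th^n$, and the repelling ones are angles of periodic rays.

Several ingredients have earlier sources. Flat-spot maps are a classical tool for rotation sets; see \cite{BS}. The infinite graph of pairs and its determinant were introduced in \cite{Ti,GT}. First returns to a finite set of pairs, used in Proposition \ref{det}, appear in \cite{Ke} for unicritical portraits. Markings and the description of landing by itineraries go back to \cite{BFH,Po,Ki}, and markings of general laminations are used in \cite{G2}; we prove the version that we need. The model for Theorem \ref{main} is the identity of Milnor and Thurston \cite{MT} between the kneading determinant and the zeta function of an interval map.

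Sections 2 and 3 collect facts about zeta functions and about polynomials. Section 4 describes portraits, their circle maps and markings. Section 5 constructs the determinant, and Section 6 proves the four theorems.

\section{Basic results about zeta functions}

For a sequence $m=(m_n)_{n\ge1}$ of at most exponential growth, put
\[
Z[m](t)=\exp\Bigl(-\sum_{n\ge1} m_n\frac{t^n}{n}\Bigr).
\]
If $m_n=\tr A^n$ for a finite matrix $A$, then $Z[m]=\det(I-tA)$. If $m_n$ counts the fixed points of the $n$-th iterate of a permutation, then $Z[m]=\prod(1-t^{\#O})$, taken over its cycles.

We call a quantity depending on $n$ \emph{tame} if its modulus is at most $Cn^\kappa$, where $C$ and $\kappa$ depend only on $d$. We write $m\approx m'$ if $m-m'$ is tame and is the difference of the fixed point counts of two permutations of finite sets.

\begin{lemma}\label{basic}
\begin{enumerate}
\item If $m\approx m'$, then $Z[m]/Z[m']$ is elementary. On $\{|t|\le r\}$, $r<1$, this quotient and its inverse are bounded in terms of $d$ and $r$.
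\item If $Z[m]$ is holomorphic in the unit disk $\D$ and $r>1$, then $m_n=\sum t_0^{-n}+O(r^n)$. The sum is over the zeros $t_0$ with $|t_0|<1/r$, counted with multiplicity.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the definitions. For (2), write $Z=Z[m]$, so that $\sum m_nt^n=-tZ'/Z$. Subtract the polar parts at the zeros in $\{|t|\le1/r\}$ and apply Cauchy's estimate.
\end{proof}

\begin{lemma}\label{compare}
Let $Z=Z[m]$ and $Z_j=Z[m^j]$ be holomorphic in $\D$, with the $Z_j$ uniformly bounded on compact sets. Suppose that $|m^j_n-m_n|\le Cn^\kappa$ for $n\le N_j$, where $N_j\to\infty$ and $C,\kappa$ are fixed. Then the zeros of $Z_j$ in $\D$ converge to those of $Z$, with multiplicities. If $t_0$ is a zero of $Z$ of order $k$ and $|t_0|<\beta<1$, then for large $j$ exactly $k$ zeros of $Z_j$ lie within $\beta^{N_j/k}$ of $t_0$.
\end{lemma}

\begin{proof}
The polynomials $u_j(t)=\sum_{n\le N_j}(m^j_n-m_n)t^n/n$ are uniformly bounded on compact subsets of $\D$, and $e^{u_j}Z_j-Z$ vanishes to order $>N_j$ at $0$. By the Schwarz lemma, for each $r<1$,
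\[
|e^{u_j(t)}Z_j(t)-Z(t)|\le C_r\,(|t|/r)^{N_j}\qquad(|t|\le r).
\]
Hurwitz's theorem gives the first claim. For the second, take $r$ with $|t_0|/r<\beta$. On the circle $|t-t_0|=\beta^{N_j/k}$ we have $|Z|\ge c\beta^{N_j}$ with $c>0$ fixed, while the bound above is $o(\beta^{N_j})$. Apply Rouch\'e's theorem.
\end{proof}

\section{Polynomials, their ray pairs and Hubbard trees}

\subsection{External rays}

An external ray of $f\in\Poly$ is \emph{smooth} if it does not run into an iterated preimage of a critical point. We use four known facts.

\begin{itemize}
\item[(R1)] (\cite{Mi}, \cite{GM}.) All but finitely many periodic angles have smooth rays. A smooth periodic ray lands at a repelling or parabolic periodic point, and periodic rays landing together have the same period. There are at most $d-1$ parabolic cycles. If the Julia set is connected, all rays are smooth and all rational rays land. In that case a point that is eventually mapped to a repelling or parabolic cycle receives a finite positive number of rays. They are rational, and they are periodic if the point is.
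\item[(R2)] (\cite{DH}, \cite[Appendix B]{GM}.) Suppose a smooth periodic ray of $f$ lands at a repelling point $z$. For $g$ near $f$, the ray of $g$ with the same angle is smooth and lands at the continuation of $z$.
\item[(R3)] (\cite[Theorem 1.1]{Ki}.) If the Julia set is connected, the relation ``the rays of angles $a$ and $b$ land together'' is closed in $\Q/\Z\times\Q/\Z$.
\item[(R4)] (Stretching, \cite{BH}.) For $s>0$ there is $f_s\in\Poly$, conjugate to $f$ by a homeomorphism that preserves external rays with their angles and multiplies the Green function by $s$. As $s\to0$, the $f_s$ stay in a compact set and accumulate only at polynomials with connected Julia set.
\end{itemize}

\begin{lemma}\label{sector}
Let $f$ have connected Julia set.
\begin{enumerate}
\item Suppose $k\ge2$ rays land at $z$, all fixed by $f^N$. Then each of the $k$ regions into which they cut $\C$ contains a critical value of $f^N$. Hence $k\le(d-1)N$.
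\item If the rays with angles in a set $E$ land on at most $d-1$ periodic cycles, then $\tau^N$ fixes at most $(d-1)^2N^2$ angles of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is standard. Let $S$ be the region corresponding to an arc $(a,b)$ of angles, and let $S'\subset S$ be the component of $f^{-N}(S)$ containing the germ of $S$ at $z$. It is adjacent to both rays $a$ and $b$. If $S$ contains no critical value of $f^N$, then $f^N:S'\to S$ is a homeomorphism. The angles of the rays in $S'$ then form a single subarc of $(a,b)$, shorter by the factor $d^N$, which accumulates at both ends of $(a,b)$. This is impossible. The bound follows because $f^N$ has at most $(d-1)N$ critical values.

For (2), at most $(d-1)N$ points of these cycles are fixed by $f^N$. Apply (1) to each.
\end{proof}

\begin{proposition}\label{reduce}
For every $f\in\Poly$ there is $f_0\in\Poly$ with connected Julia set such that $\PP(f)$ and $\PP(f_0)$ differ by finitely many pairs and $M(f)\approx M(f_0)$.
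\end{proposition}

\begin{proof}
Let $f_0$ be an accumulation point in (R4), and let $E_0$ be the finite set of periodic angles landing at its parabolic points. We have $\PP(f_s)=\PP(f)$ for all $s$. By (R2), a pair of periodic angles outside $E_0$ therefore lies in $\PP(f)$ if and only if it lies in $\PP(f_0)$. So each pair $\{a,b\}$ in the symmetric difference has an angle $a\in E_0$. Since $b$ has the same period, there are finitely many such pairs.

If $\tau^n$ fixes the pair, then $\tau^{2n}$ fixes $a$ and $b$. By Lemma \ref{sector}(2), the number of choices of $a$, and of $b\in E_0$, is tame. For given $a$, the possible $b\notin E_0$ land together for $f$, hence for $f_0$. There are at most $2(d-1)n$ of them.
\end{proof}

\subsection{The Hubbard tree}

Let $f$ be postcritically finite. The tree $H_f$ is the regulated hull of the postcritical set. Its vertices are its critical, postcritical and branch points. The vertex set is forward invariant, and $f$ maps each edge homeomorphically onto a union of edges; $D_f$ is the resulting incidence matrix \cite{DH,G1}. We recall that a Julia point interior to a regulated arc receives two rays that separate the ends of the arc.

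\begin{proposition}\label{tree}
The sequence $M_n(f)-\tr D_f^n$ is bounded.
\end{proposition}

\begin{proof}
Let $F_n$ be the number of fixed points of $f^n$ in $H_f$ that are not vertices. They are repelling, since the periodic points in the Fatou set are vertices, and each receives at least two rays. By Lemma \ref{sector}(1), a periodic point with $k\ge2$ rays lies in $H_f$ and has valence at least $k$ there. Hence the periodic ray pairs that do not land at a vertex correspond bijectively to the periodic points of $H_f$ that are not vertices. This gives $M_n(f)=F_n+O(1)$.

The trace of $D_f^n$ counts the arcs $J$ contained in an edge $e$ and mapped homeomorphically onto $e$ by $f^n$. Each point counted by $F_n$ is interior to exactly one such arc. An arc $J$ has at most one interior fixed point, because an interval homeomorphism cannot have two adjacent repelling fixed points. If it has none, then an endpoint of $J$ is fixed, and it is an endpoint of $e$. This happens for at most two arcs per edge. So $\tr D_f^n=F_n+O(1)$.
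\end{proof}

\section{Critical portraits, markings and the induced partitions}

\subsection{Critical portraits and their circle maps}

We identify $\T$ with $\partial\D$ and take hyperbolic convex hulls.

\begin{definition}[critical portrait]\label{portrait}
A \emph{critical portrait} is a collection $\Th=\{\Theta_1,\dots,\Theta_s\}$ of finite subsets of $\T$, each with at least two points, such that
\begin{enumerate}
\item each $\tau(\Theta_j)$ is a point, and $\sum_j(\#\Theta_j-1)=d-1$;
\item the hulls are pairwise disjoint in $\D$, and every component of their complement in $\D$ has an arc of $\T$ in its boundary.
\end{enumerate}
\end{definition}

Put $\crit(\Th)=\bigcup_j\Theta_j$ and $V=\tau(\crit(\Th))$. Write $P_m=\bigcup_{0\le k<m}\tau^k(V)$ and $P=\post(\Th)=\bigcup_mP_m$. Then $\#\crit(\Th)\le2(d-1)$ and $\#P_m\le(d-1)m$, and $P$ contains at most $d-1$ cycles of $\tau$. We say that $\Theta_j$ \emph{separates} two angles if they lie in different components of $\T\setminus\Theta_j$.

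The hulls cut $\D$ into $d$ convex regions $W_1,\dots,W_d$. The \emph{sector} $I_i$ is the open set $\partial W_i\cap(\T\setminus\crit(\Th))$. The endpoints of a component of $\T\setminus I_i$ are joined by a chain of edges of hulls, so they have the same image, a point of $V$. There is therefore a continuous map $g_i:\T\to\T$ that equals $\tau$ on $I_i$ and is constant on each component of $\T\setminus I_i$. It satisfies
\begin{equation}\label{eq:flat}
g_i(x)=\tau(x)\ \text{ for }x\in I_i,\qquad g_i(x)\in V\ \text{ for }x\notin I_i.
\end{equation}
The map $g_i$ is weakly increasing, of degree $d|I_i|>0$. These degrees add up to $d$, so each is $1$ and $|I_i|=1/d$.

\begin{lemma}\label{chord}
Let $x\ne y$. Let $\Theta_{k_1},\dots,\Theta_{k_p}$ be the elements separating $x$ from $y$, in their order along the chord from $x$ to $y$. Choose $\theta_l\in\Theta_{k_l}$, and put $\theta_0=x$, $\theta_{p+1}=y$. After discarding terms whose two entries are equal, the lists
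\[
\{\tau\theta_l,\tau\theta_{l+1}\}\quad(0\le l\le p)\qquad\text{and}\qquad\{g_i(x),g_i(y)\}\quad(1\le i\le d)
\]
coincide up to order.
\end{lemma}

\begin{proof}
If the chord misses $W_i$, one of the two arcs from $x$ to $y$ misses $I_i$, so $g_i(x)=g_i(y)$. Otherwise the chord meets $W_i$ in one segment. If the segment starts at $x$, then $g_i(x)=\tau(x)$. If it starts on an edge of the hull of $\Theta_j$, then $x$ lies in the closed arc cut off by this edge, and $g_i(x)=\tau(\Theta_j)$. The same holds at the other end, with $y$.

The open chord meets the hulls of the $\Theta_{k_l}$, and possibly one hull containing $x$ at its start and one containing $y$ at its end. The last two have images $\tau(x)$ and $\tau(y)$. Reading the segments in order gives the first list.
\end{proof}

\subsection{Periodic points of the circle maps}

An angle $x$ is \emph{regular} if its orbit avoids $\crit(\Th)$. Its \emph{itinerary} is then the sequence $\omega$ with $\tau^{k-1}(x)\in I_{\omega_k}$ for $k\ge1$. The set $\PP(\Th)$ consists of the pairs of regular periodic angles with a common itinerary. We write $M_n(\Th)$ for the number of these pairs fixed by $\tau^n$.

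Every angle $x$ has a \emph{right} and a \emph{left itinerary}, obtained as limits of the itineraries of angles tending to $x$ from that side. A periodic angle outside $P$ is regular.

For a word $w=i_1\dots i_n$, put $g_w=g_{i_n}\circ\dots\circ g_{i_1}$, and let $w^\infty$ be its periodic repetition. The map $g_w$ is weakly increasing of degree one, with slopes $0$ and $d^n$. It has slope $d^n$ on a given side of $x$ exactly when the itinerary of $x$ on that side starts with $w$, and then $g_w(x)=\tau^n(x)$. As for any monotone circle map of degree one, all its periodic points have the same period.

\begin{lemma}\label{periodic}
Let $w$ denote a word of length $n$.
\begin{enumerate}
\item For each $x$ there is at most one $w$ with $g_w(x)\notin P_n$.
\item A fixed point of $g_w$ outside $P_n$ is regular, is fixed by $\tau^n$, and has itinerary $w^\infty$. The map $g_w$ has at most $2(d-1)n$ fixed points.
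\item Suppose $w^\infty$ is not a left or right itinerary of a periodic angle in $P$. Then the periodic points of $g_w$ are of two kinds, which alternate around $\T$. Those of the first kind are the regular periodic angles with itinerary $w^\infty$; they are repelling and lie outside $P$. Those of the second kind lie in $P$, and the return map is constant near them.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:flat}, $g_i(P_k)\subset P_{k+1}$. So $g_w(x)\in P_n$ unless $\tau^{k-1}(x)\in I_{i_k}$ for all $k\le n$. This proves (1) and the first claim of (2). The fixed points of $g_w$ are finite in number, since no slope is $1$. At a fixed point outside $P_n$ the graph crosses the diagonal upwards, so the next fixed point lies in $P_n$. This gives the bound.

For (3), replace $w$ by a power so that all periodic points are fixed. If $g_w$ has non-zero slope on one side of a fixed point $x$, then $x$ is $\tau$-periodic with one-sided itinerary $w^\infty$. By hypothesis $x\notin P$, so $x$ is regular and repelling on both sides. Otherwise $g_w$ is constant near $x$, and $x\in P$ by (2). Upward and downward crossings of the diagonal alternate. Finally, every regular periodic angle with itinerary $w^\infty$ is periodic under $g_w$.
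\end{proof}

\subsection{Gaps in the dynamical plane}

In the rest of this section $f$ has connected Julia set. The rational angles landing at one point form a \emph{landing class}, and two of them form a \emph{ray pair}.

Form a cyclically ordered set $\T^*$ by replacing each rational $\theta$ with three consecutive points $\theta^-,\theta,\theta^+$. The points $\theta^\pm$ and the irrational angles are called \emph{sides}. They form a compact set $\widehat\T$ in the order topology, on which $\tau$ acts preserving signs.

A ray pair splits $\widehat\T$ into two arcs that are open and closed. Two sides belong to the same \emph{gap} if no ray pair splits them. These are essentially the unlinked classes of \cite{Ki}. Gaps are compact, and the gaps and landing classes are pairwise disjoint and unlinked in $\T^*$. Two points of a gap are \emph{neighbours} if they are consecutive in it. A critical point of $f$ is called \emph{rational} if a rational ray lands at it.

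\begin{lemma}\label{gaps}
\begin{enumerate}
\item The map $\tau$ sends each gap $L$ onto a gap, as an orientation-preserving covering of cyclically ordered sets of some degree $\delta(L)\ge1$.
\item We have $\sum_L(\delta(L)-1)+\sum_{c\ \mathrm{rational}}(\deg_cf-1)=d-1$.
\item If two neighbours have rational angles, these angles land together.
\item If $\tau^p$ maps $L$ to itself with degree $\delta\ge2$, it has a fixed point in $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Exhaust $\Q/\Z$ by increasing finite unions $X_k$ of landing classes. Let $\Gamma_k$ be the union of the closed rays with angles in $X_k$. Then $f^{-1}(\Gamma_k)$ is the corresponding union for $\tau^{-1}(X_k)$. The components of the complements of these graphs are simply connected. Each has a \emph{trace}, the set of sides along which it reaches infinity. A trace is compact, and its complementary arcs have the form $[\alpha^+,\beta^-]$ with $\{\alpha,\beta\}$ a ray pair.

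A gap $L$ is the intersection of the traces $T_k$ of nested components $Y_k$ of $\C\setminus f^{-1}(\Gamma_k)$. The polynomial maps $Y_k$ properly onto a component of $\C\setminus\Gamma_k$. The degree $\delta_k$ is one plus the number of critical points in $Y_k$, counted with multiplicity. The induced map of traces is an orientation-preserving covering of degree $\delta_k$.

The sequence $\delta_k$ is eventually a constant $\delta(L)$, and $L'=\bigcap_k\tau(T_k)$ is a gap. For large $k$, the preimages in $T_k$ of a point of $L'$ form nested sets of the same size $\delta(L)$, so they lie in $L$. This proves (1). Each critical point that is not rational lies in exactly one nest $(Y_k)$, and the rational ones lie in none. This proves (2).

For (3), let $u,v\in L$ have distinct rational angles, with the arc $(u,v)$ disjoint from $L$. Fix a side in this arc. For large $k$ it lies in a complementary arc $[\alpha_k^+,\beta_k^-]\subset(u,v)$ of $T_k$. The limits of $\alpha_k^-$ and $\beta_k^+$ belong to $L$, so they are $u$ and $v$. Apply (R3).

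For (4), lift $L$ to the line, and lift $\tau^p$ to an order isomorphism $F$ with $F(u+1)=F(u)+\delta$. Then $F^{-1}$ is an increasing self-map of a large closed interval of the lifted set. This interval is a complete lattice, so $F^{-1}$ has a fixed point by Tarski's theorem.
\end{proof}

\subsection{Markings}

A gap $L$ is \emph{critical} if $\delta(L)\ge2$.

\begin{definition}[marking]\label{marking}
A \emph{marking} of $f$ is a collection of sets of angles chosen as follows.
\begin{enumerate}
\item[(a)] For each rational critical point $c$, take sets $\Theta_j$ of angles landing at $c$, each with at least two elements and a single image under $\tau$. Their hulls must be disjoint, and $\sum(\#\Theta_j-1)=\deg_cf-1$.
\item[(b)] For each critical gap $L$, choose $v_L\in\tau(L)$, and take the set $\Theta(L)$ of the angles of the fibre $L\cap\tau^{-1}(v_L)$.
\item[(c)] For each cycle of gaps containing a critical gap, there must be a periodic orbit $(x_j)$ of sides, with one point in each gap of the cycle, such that the following holds: if the gap $L$ containing $x_j$ is critical, then $v_L$ is $x_{j+1}$ or a neighbour of $x_{j+1}$.
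\end{enumerate}
\end{definition}

Markings exist. In (a), take the rays at $c$ that map to one chosen ray at $f(c)$. For (c), use Lemma \ref{gaps}(4).

\begin{lemma}\label{isportrait}
A marking is a critical portrait. If one of its elements separates the angles of a ray pair, then the pair lands at a critical point $c$, and the element is one of the sets chosen at $c$ in (a).
\end{lemma}

\begin{proof}
Condition (1) of Definition \ref{portrait} follows from Lemma \ref{gaps}(2). Each element comes from a subset of $\T^*$ that is either irrational or has a constant sign $-$, $0$ or $+$. These subsets are disjoint and unlinked. Hence no two hulls cross. The second claim holds because a landing class is unlinked with all gaps and all other landing classes.

If condition (2) fails, two hulls share a chord or several hulls enclose a polygon. In both cases there are angles $\theta_1,\dots,\theta_r$, $r\ge2$, in counterclockwise order, such that $\theta_l$ and $\theta_{l+1}$ lie in a common element and consecutive elements are distinct (indices mod $r$). Two consecutive elements share the angle $\theta_{l+1}$, so they have different signs. Being unlinked in $\T^*$, the first has the smaller sign. The signs thus increase strictly around a cycle, which is absurd.
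\end{proof}

Let $f$ be postcritically finite. A \emph{weak critical marking} in the sense of \cite{G1} consists of sets as in (a), together with a set $\Theta(U)$ for each Fatou component $U$ containing a critical point. The set $\Theta(U)$ consists of $\deg(f|_U)$ rational angles with a common image, whose rays support $U$; as in \cite{Po}, they support it on the same side. In a cycle of components, one chooses an orbit of boundary points fixed by the first return map, called roots. One ray of $\Theta(U)$ must land at the root of $U$. We do not need the further condition that \cite{G1} imposes on strictly preperiodic components.

\begin{lemma}\label{weak}
A weak critical marking is a marking.
\end{lemma}

\begin{proof}
For a bounded Fatou component $U$, let $L(U)$ be the gap whose nest $(Y_k)$ contains $U$. Then $\tau(L(U))=L(f(U))$. If a rational ray supports $U$, its side facing $U$ lies in $L(U)$.

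Distinct critical or postcritical components have distinct gaps. Indeed, the regulated hull of the critical and postcritical points is a finite invariant tree. It meets the boundaries of these components in a finite invariant set. So the regulated arc joining two centers leaves the first component at an eventually periodic Julia point, and a ray pair at that point separates the two components.

All critical points in the Julia set are rational. Hence the critical gaps are the $L(U)$ with $U$ critical, $\delta(L(U))=\deg(f|_U)$, and $\Theta(U)$ is a set as in (b). Moreover $L(U)$ is periodic exactly when $U$ is, with the same period. The two sides facing a periodic $U$ at its root are neighbours in $L(U)$. Those with sign $+$ form an orbit $(x_j)$ satisfying (c).
\end{proof}

\section{Thurston's algorithm and its determinant}\label{s:algorithm}

\subsection{The operator}

Let $\Th$ be any critical portrait. Consider the complex $\ell^1$ space whose basis is the set of pairs in $P$, with the convention $\{x,x\}=0$. In the notation of Lemma \ref{chord}, Thurston's rule is
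\[
A\{x,y\}=A_\Th\{x,y\}=\sum_{l=0}^p\{\tau\theta_l,\tau\theta_{l+1}\}.
\]
For rational $\Th$ this is the matrix of \cite{G1}. The one exception is $\#P=1$, where \cite{G1} uses the matrix $(1)$ instead of the empty matrix; this only adds the elementary factor $1-t$. Lemma \ref{chord} gives
\begin{equation}\label{eq:power}
A^n\{x,y\}=\sum_{|w|=n}\{g_w(x),g_w(y)\}.
\end{equation}

A pair that contributes to the diagonal of $A^n$ consists of fixed points of some $g_{ww}$ with $|w|=n$. By Lemma \ref{periodic}(2), it lies in the set
\[
Q_n=P_{2n}\cup\{x\in P:\tau^{2n}(x)=x\},\qquad \#Q_n\le4(d-1)n.
\]
So the sum $\tr A^n$ of the diagonal entries is finite, and at most $8(d-1)^2n^2d^n$. We define $Z_\Th=Z[(\tr A^n)_n]$.

\begin{example}
For $f(z)=z^2-2$ and $\Th=\{\{1/4,3/4\}\}$, we have $P=\{0,1/2\}$ and $Z_\Th=1-2t$. The periodic ray pairs are the $\{a,-a\}$, so $M_n(f)=2^n-1$ and $Z_f=(1-2t)/(1-t)$. Here the factor in Theorem \ref{main} is $R=1-t$.
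\end{example}

\subsection{The determinant}

\begin{proposition}\label{det}
The function $Z_\Th$ extends holomorphically to $\D$. On $\{|t|\le r\}$, $r<1$, it is bounded in terms of $d$ and $r$. The spectrum of $A$ outside $\overline\D$ consists of isolated eigenvalues $\lambda$, and the algebraic multiplicity of $\lambda$ is the order of vanishing of $Z_\Th$ at $1/\lambda$.
\end{proposition}

\begin{proof}
Choose $m$ with $r<2^{-1/m}$. Let $\Pi$ be the coordinate projection onto the pairs in $P_m$, and put $B=(I-\Pi)A$. For $1\le n\le m$, the entries of $B^n$ are at most those of $(I-\Pi)A^n$. By Lemma \ref{periodic}(1), at most two terms of \eqref{eq:power} are not contained in $P_n$, so $\|B^n\|\le2$. For all $n$ we obtain
\[
\|B^n\|\le2\cdot2^{n/m},\qquad 0\le\tr B^n\le16(d-1)^2n^2\,2^{n/m}.
\]
On the disk $|t|<2^{-1/m}$, therefore, $I-tB$ is invertible and $Z_B:=Z[(\tr B^n)_n]$ is holomorphic without zeros. On the same disk,
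\[
I-tA=\bigl(I-t\,\Pi A(I-tB)^{-1}\bigr)(I-tB).
\]
Let $\Delta(t)$ be the determinant of the first factor on the range of $\Pi$, which has dimension at most $(d-1)^2m^2$. Both $Z_B$ and $\Delta$ are bounded on $\{|t|\le r\}$ in terms of $d$, $m$ and $r$.

We claim that $Z_\Th=Z_B\Delta$ as power series. Up to order $n$, the three series involve only paths of length at most $n$ in the graph of $A$ that are closed or start at a pair in $P_m$. Such paths visit finitely many pairs. Restricting $A$ to a finite set containing these pairs leaves those coefficients unchanged. For a finite matrix, the claim follows by taking determinants in the factorization above.

The operator $A-B$ has finite rank, and $\Delta(1/\lambda)$ is its Weinstein--Aronszajn determinant. By \cite[Chapter IV, \S6]{Ka}, the spectrum of $A$ in the connected set $\{|\lambda|>2^{1/m}\}$, where $B$ has no spectrum, consists of the zeros of this determinant. They are eigenvalues whose algebraic multiplicities are the orders of the zeros. Now let $r\to1$.
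\end{proof}

\subsection{Traces and periodic pairs}

\begin{proposition}\label{trace}
For every critical portrait, $(\tr A^n_\Th)_n\approx M(\Th)$.
\end{proposition}

\begin{proof}
Let $\sigma$ be the shift. Let $\mathcal X$ be the set of periodic points of the map
\[
(\omega,\{x,y\})\mapsto\bigl(\sigma\omega,\{g_{\omega_1}(x),g_{\omega_1}(y)\}\bigr),
\]
where $\{x,y\}$ is a pair in $P$ and the map is undefined when the image degenerates. By \eqref{eq:power}, $\tr A^n$ counts the points of $\mathcal X$ fixed by the $n$-th iterate. Both $\mathcal X$ and $\PP(\Th)$ project equivariantly to the periodic sequences $\omega$. The fibres over $w^\infty$ consist of pairs of periodic points of $g_w$, so they are finite.

Call $\omega$ \emph{exceptional} if it is a left or right itinerary of a periodic angle in $P$. These sequences form at most $2(d-1)$ cycles of $\sigma$.

Suppose $\omega=w^\infty$ is not exceptional, with $|w|=n$. Send each periodic point of $g_w$ of the first kind to the next periodic point counterclockwise. By Lemma \ref{periodic}(3), this is a bijection onto the points of the second kind. It commutes with $g_w$, which permutes its periodic points preserving their cyclic order and their kind. Hence $g_w$ fixes equally many pairs of each kind. These two numbers are the contributions of $\omega$ to $M_n(\Th)$ and to $\tr A^n$.

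Only the two finite sets lying over exceptional sequences remain. At most $2(d-1)n$ of these sequences are fixed by $\sigma^n$. Over each of them, a fixed pair consists of fixed points of $g_{ww}$, of which there are at most $4(d-1)n$. So the difference is tame.
\end{proof}

\section{The proofs of the theorems}

\subsection{A marking codes its polynomial}

\begin{proposition}\label{coding}
Let $f$ have connected Julia set and let $\Th$ be a marking of $f$. Then $\Th$ codes $f$, and $M(\Th)\approx M(f)$.
\end{proposition}

\begin{proof}
Let $E$ be the union of the landing classes of the periodic angles in $P$. It is a finite invariant set of periodic angles, landing on at most $d-1$ cycles.

The angles of the sides $x_j$ in Definition \ref{marking}(c), and of their neighbours, lie in $E$. Indeed, neighbours of periodic sides are periodic by Lemma \ref{gaps}(1), and they land together by Lemma \ref{gaps}(3). For a critical gap $L$ of the cycle, the angle of $v_L$ lies in $V$.

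Lemmas \ref{chord} and \ref{isportrait} have two consequences.
\begin{itemize}
\item[(i)] If a ray pair $\{x,y\}$ lands at $z$, then each $\{g_i(x),g_i(y)\}$ is degenerate or is a ray pair landing at $f(z)$.
\item[(ii)] A periodic ray pair $\{x,y\}$ is not separated by any element of $\Th$, since its landing point is not critical. So exactly one $g_i$ does not collapse it, and the image is $\{\tau x,\tau y\}$.
\end{itemize}
By (ii), a periodic ray pair outside $E$ belongs to $\PP(\Th)$.

Call a periodic sequence $\omega$ \emph{bad} if it is a left or right itinerary of an angle in $E$, or if some ray pair in $E$ is collapsed by none of the maps $g_{\omega_1\dots\omega_k}$. By (ii), each ray pair in $E$ gives only one such sequence, so there are finitely many bad sequences.

Let $\omega$ be periodic and not bad, and let $S$ be the finite set of regular periodic angles with itinerary $\omega$. Then $S\cap E=\emptyset$. We show that all angles of $S$ land together. It suffices to treat distinct $a,b\in S$ such that the arc $(a,b)$ misses $S$.

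\smallskip
\emph{Step 1: the sides $a^+$ and $b^-$ lie in the same gap.} Write $\omega=w^\infty$, with $w$ chosen so that all periodic points of $G=g_w$ are fixed. By Lemma \ref{periodic}(3), $G$ has exactly one fixed point $x_*$ in $(a,b)$, and $x_*\in P$. Every $G$-orbit converges monotonically to a fixed point. It reaches that point in finite time, since each fixed point is repelling or has a neighbourhood on which $G$ is constant. Both $(a,b)$ and its complement are $G$-invariant.

Suppose a ray pair $\{x,y\}$ splits $a^+$ from $b^-$. Then one of its angles, say $x$, lies in $(a,b)$ and the other does not. Its $G$-orbit never degenerates, and ends at a fixed pair $\{x_*,y_*\}$. By (i), this is a ray pair whose landing point is fixed by $f^{|w|}$. So $x_*$ is a periodic angle of $P$, and the pair lies in $E$. It is never collapsed along $\omega$, so $\omega$ is bad, a contradiction.

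\smallskip
\emph{Step 2: the angles $a$ and $b$ land together.} Let $L$ be the gap containing $a^+$ and $b^-$. It is periodic. Put $L_j=\tau^j(L)$. If this cycle contains a critical gap, let $x_j\in L_j$ be as in Definition \ref{marking}(c). Otherwise put $x_j=\tau^j(a^+)$. Order each $L_j$ linearly, starting at $x_j$. Let $K_j\subset L_j$ be the closed interval with endpoints $\tau^j(a^+)$ and $\tau^j(b^-)$.

We claim that $\tau$ maps $K_j$ strictly increasingly into $K_{j+1}$. This is clear if $\delta(L_j)=1$. Otherwise, the fibre over $x_{j+1}$ contains $x_j$, and it cuts $L_j$ into half-open intervals, each mapped increasingly onto $L_{j+1}$. It suffices to see that the endpoints of $K_j$ lie in one of these intervals.

Their angles lie in the same sector, so the fibre over $v_{L_j}$ does not separate them. The fibre over $x_{j+1}$ either equals this fibre, or is obtained from it by moving each point to its neighbour on one fixed side. The endpoints of $K_j$ lie in neither fibre, because the angles of their images are not in $E$. So the fibre over $x_{j+1}$ does not separate them either, and the claim follows.

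Let $N$ be a common period of $a^+$, $b^-$ and $x_0$. Then $\tau^N$ is a strictly increasing self-map of $K_0$, so each of its orbits in $K_0$ is monotone and converges. The corresponding orbit of angles converges under the expanding map $\tau^N$, so it is eventually constant. As $\tau$ preserves signs, the orbit in $K_0$ is eventually constant too, and by injectivity it is constant.

Thus $K_0$ consists of fixed points of $\tau^N$. It is therefore a finite chain of neighbours with rational angles. By Lemma \ref{gaps}(3), $a$ and $b$ land together.

\smallskip
\emph{Step 3: counting.} We have shown that the pairs of $\PP(f)\setminus\PP(\Th)$ lie in $E$, and that those of $\PP(\Th)\setminus\PP(f)$ have a bad itinerary. Both sets are finite, so $\Th$ codes $f$. By Lemma \ref{sector}(2), the number of pairs of the first set fixed by $\tau^n$ is tame.

Let a pair of the second set be fixed by $\tau^n$. Its itinerary is $w^\infty$ with $|w|=n$, and all periodic points of $g_w$ have period at most $2$. The angle or ray pair in $E$ that makes $w^\infty$ bad is periodic under $g_w$, which acts on it as $\tau^n$. So its angles are fixed by $\tau^{4n}$. By Lemma \ref{sector}(2) and (ii), the number of possible words $w$ is tame. By Lemma \ref{periodic}(2), each carries a tame number of pairs.
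\end{proof}

\subsection{The proof of Theorem \ref{main}}

Given $f$, take $f_0$ as in Proposition \ref{reduce} and a marking $\Th_0$ of $f_0$. By Propositions \ref{reduce}, \ref{trace} and \ref{coding}, the portrait $\Th_0$ codes $f$, and
\begin{equation}\label{eq:uniform}
M(f)\approx(\tr A_{\Th_0}^n)_n.
\end{equation}
Weak critical markings code their polynomials by Lemma \ref{weak} and Proposition \ref{coding}.

Let $\Th$ be any portrait that codes $f$. Then $\PP(\Th)$ and $\PP(f)$ differ by finitely many cycles, so $Z[M(\Th)]/Z_f$ is elementary. So is $Z_\Th/Z[M(\Th)]$, by Proposition \ref{trace}. This proves the identity. Elementary functions have no zeros or poles in $\D$, so the other assertions follow from Proposition \ref{det} and Lemma \ref{basic}(2). \qed

\subsection{The proof of Theorem \ref{pcf}}

Conjugating affinely, we may assume $f\in\Poly$. By Theorem \ref{main}, $\tr A_\Th^n-M_n(f)$ is bounded. By Proposition \ref{tree}, so is $u_n=\tr A_\Th^n-\tr D_f^n$. A bounded integer sequence satisfying a linear recurrence is eventually periodic. Hence all poles in $\C$ of $\sum u_nt^n$ are roots of unity.

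This series equals $-tq'/q$, where $q=\det(I-tA_\Th)/\det(I-tD_f)$. So all zeros and poles of $q$ in $\C$ are roots of unity. Since $q$ has rational coefficients and $q(0)=1$, it is a quotient of products of cyclotomic polynomials, each normalized to take the value $1$ at $0$. These are elementary by M\"obius inversion. \qed

\subsection{The proof of Theorem \ref{cont}}

By \eqref{eq:uniform}, Lemma \ref{basic}(1) and Proposition \ref{det}, the functions $Z_g$, $g\in\Poly$, are uniformly bounded on compact subsets of $\D$.

Let $f_j\to f$. By (R1), there is $q$ such that every ray of $f$ of period greater than $q$ is smooth and lands at a repelling point. Fix $N$. By (R2), for large $j$ the sets $\PP(f_j)$ and $\PP(f)$ contain the same pairs of angles with periods in $(q,2N]$. The two angles of a periodic ray pair have equal periods. Hence, for $n\le N$, the difference $|M_n(f_j)-M_n(f)|$ is at most the number of pairs of angles of period at most $q$. This bound is independent of $N$ and $j$, so Lemma \ref{compare} applies with some $N_j\to\infty$. The zeros of $Z_{f_j}$ converge to those of $Z_f$. \qed

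\subsection{The proof of Theorem \ref{holder}}\label{s:holder}

Collapsing each element of $\Th$ to a point turns $\T$ into a metric graph. Its path metric pulls back to a pseudometric $d_\Th$ on $\T$. Thurston's distance \cite{T+,GT} is
\[
\md(\Th,\Th')=\sup_{x,y\in\T}|d_\Th(x,y)-d_{\Th'}(x,y)|.
\]

\begin{lemma}\label{close}
Let $\varepsilon=\md(\Th,\Th')<1/(8d^2)$. Then $M_n(\Th)-M_n(\Th')$ is tame for $n$ in the range $2\varepsilon\le d^{-n}$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the closed $\varepsilon$-neighbourhood of $\crit(\Th)\cup\crit(\Th')$. It is a union of at most $4(d-1)$ arcs of length $2\varepsilon$.

Suppose that $x,y\notin\Omega$ are separated by an element of $\Th'$. This element has points $\theta,\theta'$ in different components of $\T\setminus\{x,y\}$, and $d_\Th(\theta,\theta')\le\varepsilon$. So $\theta$ and $\theta'$ are joined by a chain made of arcs of total length at most $\varepsilon$ and of jumps within elements of $\Th$. There is at least one jump, since $\theta$ and $\theta'$ are at least $1/d$ apart. The arcs of the chain thus lie in $\Omega$ and avoid $x$ and $y$. Some jump must change component, so an element of $\Th$ separates $x$ and $y$. The converse holds by symmetry. As $|\Omega|<1/d$, we can label the sectors so that $I_i\setminus\Omega=I'_i\setminus\Omega$ for all $i$.

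Consider a pair in $\PP(\Th)\setminus\PP(\Th')$ fixed by $\tau^n$. It has a $\Th$-itinerary $w^\infty$ with $|w|=n$, and the orbit of one of its angles meets $\Omega$. So a cyclic rotation of $w$ starts the itinerary of a regular point of $\Omega$.

For $k<n$, the map $\tau^k$ is injective on an arc of length at most $d^{-n}$. Such an arc therefore contains at most $2(d-1)n$ points of $\bigcup_{k<n}\tau^{-k}(\crit(\Th))$, and it carries at most $2(d-1)n+1$ initial words of length $n$. Hence the number of possible $w$ is tame. By Lemma \ref{periodic}(2), each $w$ carries a tame number of pairs. Now exchange the roles of $\Th$ and $\Th'$.
\end{proof}

By Propositions \ref{det} and \ref{trace}, the functions $Z[M(\Th')]$ are uniformly bounded on compact subsets of $\D$, and their zeros are the reciprocals of $\Sp(\Th')$. If $\md(\Th,\Th')=0$, Lemma \ref{close} holds for all $n$, and the two outer spectra agree.

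Otherwise, let $\varepsilon_j=\md(\Th,\Th_j)$ be positive and tend to $0$. Apply Lemma \ref{compare} with $N_j=\lfloor\log(1/2\varepsilon_j)/\log d\rfloor$. This gives continuity. Given $\lambda$, $k$ and $\alpha$, choose $\beta\in(1/|\lambda|,1)$ with $\alpha<\log(1/\beta)/(k\log d)$. Then $\beta^{N_j/k}=o(\varepsilon_j^\alpha)$. So the $k$ eigenvalues converging to $\lambda$ lie within $\varepsilon_j^\alpha$ of it for large $j$.

Finally, suppose $\rho=\rho(\Th)>1$. The series $F(t)=\sum\tr(A_\Th^n)\,t^n=-tZ_\Th'/Z_\Th$ has non-negative coefficients, so $|F(t)|\le F(|t|)$ for $|t|<1/\rho$. Comparing the poles on the circle $|t|=1/\rho$ shows that $\rho$ is an eigenvalue, and that its multiplicity is the largest among the eigenvalues of modulus $\rho$. Applying the estimate just proved to each of these finitely many eigenvalues gives $|\rho(\Th')-\rho|\le\varepsilon^\alpha$ for small $\varepsilon$. The same bound holds for the logarithms, since both numbers are at least $1$. \qed

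\end{document}
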